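\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Shape of Random Multidimensional Permutations Avoiding an Increasing Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the uniform distribution on the $d$-dimensional permutations of size $N$ that avoid the increasing pattern of size $K+1$. Elvey Price and Park found the limit shape for $K=1$ and proposed that their results extend to every $K$. We prove that the limit shape is the same for every fixed $K$. More generally, if $K$ depends on $N$, then this shape is the limit if and only if $K=o(N^{1/d})$. Throughout that range we obtain exponential bounds on deviations, and we show that the number of avoiding permutations is $K^{dN/(d-1)}e^{o(N)}$ times the number for $K=1$.
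\end{abstract}

\section{Introduction}

Fix an integer $d\geq 2$. A $d$-permutation of size $N$ is a set $\sigma$ of $N$ points of $\{1,\ldots,N\}^d$ in which each coordinate takes each value exactly once. There are $N!^{\,d-1}$ of them, and for $d=2$ they are the graphs of ordinary permutations. For $x,y\in\R^d$, write $x\prec y$ if $x_i<y_i$ for every $i$. A chain is a set that is totally ordered by $\prec$, and an antichain is a set with no two points related by $\prec$. We say that $\sigma$ avoids the increasing pattern of size $K+1$ if it contains no chain of $K+1$ points, and we write $S_N^K$ for the set of such $\sigma$. For example, when $d=3$, the set
\[ \{(1,1,3),\,(2,3,1),\,(3,2,4),\,(4,4,2)\} \]
belongs to $S_4^2$. It does not belong to $S_4^1$, because $(1,1,3)\prec(3,2,4)$.

These sets arise in several problems. The ratio $|S_N^K|/N!^{\,d-1}$ is the probability that the longest chain among $N$ independent uniform points of $[0,1]^d$ has at most $K$ points. The typical length of that chain is of order $N^{1/d}$ \cite{BW}. For $d=3$, the number $|S_N^1|$ counts the intervals of the weak order on the symmetric group, a quantity studied by Hammett and Pittel \cite{HP}. Small patterns in $d$-permutations were investigated by Bonichon and Morel \cite{BM}.

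For $d=2$ and fixed $K$, both the number and the shape of the avoiding permutations are well understood. Regev's formula \cite{Regev} implies that $|S_N^K|=K^{2N}e^{o(N)}$, and a typical member of $S_N^K$ lies close to the antidiagonal; see Miner and Pak \cite{MP} for $K=2$, and Hoffman, Rizzolo and Slivken \cite{HRS} for general $K$. In higher dimensions, Cibulka and Kyn\v{c}l \cite{CK} showed that the number of $d$-permutations avoiding a fixed pattern is $N!^{\,d-1-1/(d-1)}e^{O(N)}$.

Recently, Elvey Price and Park \cite{EP} determined $\log|S_N^1|$ up to an error $o(N)$, and proved that a uniformly random member of $S_N^1$ has a deterministic limit shape, which is a measure $\mu^*$ on $[0,1]^d$. Among their open problems \cite[Section 6.3]{EP}, they propose extending their results to $S_N^K$. They also ask which patterns have $\mu^*$, or a reflection of it, as their limit shape \cite[Question 6.12]{EP}.

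We prove the extension to $S_N^K$, and we find exactly how fast the pattern may grow before the conclusion fails. By reflecting coordinates, this answers the question for all monotone patterns. We do not treat the other patterns.

The idea of the proof is as follows. A member of $S_N^K$ is a union of $K$ antichains \cite{Mirsky}, and we get an upper bound by letting these antichains be independent. On the other hand, almost all of the entropy of an antichain of $N/K$ points can be obtained inside a sheet of thickness $O((K/N)^{1/(d-1)})$. A stack of $K$ disjoint sheets of this kind is thin precisely when $K=o(N^{1/d})$, and then the upper bound is attained up to a factor $e^{o(N)}$. This forces almost all of the $K$ antichains to be nearly optimal.

The case $K=1$ belongs to \cite{EP}, and we claim no priority for the one-antichain theory. We derive what we need from it, because our argument requires weighted upper bounds and very thin lower-bound constructions. The derivation follows the usual scheme for variational principles for random surfaces, as in \cite{CKP}. For $d=2$, the functional that appears is the one of Deuschel and Zeitouni \cite{DZ}.

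Section 2 states the results. Section 3 introduces weighted antichains and monotone surfaces, and constructs $\mu^*$. Section 4 proves the counting formula, Theorem \ref{thm-count}. Section 5 proves the limit theorem, Theorem \ref{thm-layers}. Section 6 shows that the range of $K$ cannot be enlarged.

\section{Main Results}

\begin{notation}
The dimension $d$ is fixed, and $K=K_N$ is a positive integer that may depend on $N$. We write $I=[0,1]^d$ and $q=(d-1)/d$. The letters $c$ and $C$ denote positive constants whose values may change from line to line. They depend only on $d$ unless we say otherwise. Let $\mathcal{L}$ be the set of $1$-Lipschitz functions from $I$ to $[-1,1]$. For a finite signed measure $\nu$ on $I$, let
\[ \|\nu\|\;=\;\sup_{\varphi\in\mathcal{L}}\int\varphi\,d\nu . \]
On the finite nonnegative measures on $I$, this norm gives a complete metric for weak convergence.
\end{notation}

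We begin with the number of avoiding permutations.

\begin{thm}\label{thm-count}
There is a constant $\kappa=\kappa_d\in(0,\infty)$ such that, whenever $K=o(N^{1/d})$,
\[ |S_N^K|\;=\;N!^{\,d-1-\frac{1}{d-1}}\,(\kappa K)^{\frac{dN}{d-1}}\,e^{o(N)} . \]
In particular, $|S_N^K|=K^{dN/(d-1)}\,|S_N^1|\,e^{o(N)}$.
\end{thm}

\begin{rem}
Since $|S_N^1|=1$ when $d=2$, we have $\kappa_2=1$, in agreement with Regev's formula. We do not evaluate $\kappa_d$ for $d\geq3$. In probabilistic terms, Theorem \ref{thm-count} says that the longest chain among $N$ independent uniform points of $I$ has at most $K$ points with probability $(e\kappa^dK^d/N)^{N/(d-1)}e^{o(N)}$.
\end{rem}

\begin{defi}
Let $P_N^K$ be the uniform distribution on $S_N^K$. The $j$th layer of a finite subset of $\R^d$ consists of those points $x$ of the set for which the longest chain ending at $x$ has exactly $j$ points. For $\sigma\in S_N^K$ with layers $\sigma^{(1)},\ldots,\sigma^{(K)}$, let
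\[ \mu_\sigma=\frac1N\sum_{x\in\sigma}\delta_{x/N}
\hspace{8mm}\hbox{and}\hspace{8mm}
\nu_j=\frac KN\sum_{x\in\sigma^{(j)}}\delta_{x/N}\quad(1\leq j\leq K). \]
\end{defi}

Each layer is an antichain, and $\mu_\sigma$ is the average of $\nu_1,\ldots,\nu_K$. The next theorem says that almost every layer has about $N/K$ points and has the same shape.

\begin{thm}\label{thm-layers}
There are a probability measure $\mu^*$ on $I$ and a constant $c>0$, both depending only on $d$, with the following property. If $K=o(N^{1/d})$ and $0<\epsilon\leq1$, then
\[ \limsup_{N\to\infty}\,\frac1N\log P_N^K\left(\frac1K\sum_{j=1}^K\|\nu_j-\mu^*\|>\epsilon\right)\;\leq\;-c\,\epsilon^4 . \]
\end{thm}

Taking $K=1$ shows that $\mu^*$ is the limit shape of Elvey Price and Park. Our last theorem concerns longer patterns.

\begin{thm}\label{thm-sharp}
For every $\delta>0$ there is an $\epsilon>0$ such that
\[ \lim_{N\to\infty}\;\sup_{K\geq\delta N^{1/d}}P_N^K\left(\|\mu_\sigma-\mu^*\|\leq\epsilon\right)\;=\;0 . \]
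\end{thm}

Theorems \ref{thm-layers} and \ref{thm-sharp}, together with the triangle inequality, give the following.

\begin{cor}
Let $\sigma$ have distribution $P_N^K$.

\smallskip\noindent
(a) The measure $\mu_\sigma$ converges to $\mu^*$ in probability if and only if $K=o(N^{1/d})$.

\smallskip\noindent
(b) If $K$ is fixed, then $|\sigma^{(j)}|/N\to1/K$ and $\nu_j\to\mu^*$ in probability for each $j=1,\ldots,K$.
\end{cor}

\section{Terminology and Preliminary Results}

We shall use Rademacher's theorem, the Lebesgue differentiation theorem, the Vitali covering theorem and the area formula in their standard forms \cite{EG}.

\subsection{Weighted Antichains}

Let $V_N^K$ be the volume of the set of $N$-tuples of points of $I$ that contain no chain of $K+1$ points. Replacing each coordinate by its rank turns almost every $N$-tuple into a $d$-permutation with the same chains and layers.

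\begin{lem}\label{lem-ranks}
We have $V_N^K=|S_N^K|/N!^{\,d-1}$. Let $X_1,\ldots,X_N$ be independent uniform points of $I$, conditioned to contain no chain of $K+1$ points, and let $Y_i$ be the vector of ranks of $X_i$. Then $\{Y_1,\ldots,Y_N\}$ has distribution $P_N^K$, and for every $\alpha>0$,
\[ \Pr\left(\max_i|X_i-Y_i/N|>\alpha\right)\;\leq\;2d\,e^{-2N\alpha^2/d} . \]
\end{lem}

\begin{proof}
Before conditioning, the ranks form a uniform $d$-permutation that is independent of the order statistics of the $d$ coordinates. So the conditioning does not change the law of the order statistics. The Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart} says that an empirical distribution function of $N$ independent samples differs somewhere by more than $t$ from the true one with probability at most $2e^{-2Nt^2}$. Apply it to each coordinate with $t=\alpha/\sqrt d$.
\end{proof}

\begin{defi}
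Two points are \emph{separated} if their difference has a strictly positive coordinate and a strictly negative coordinate. Two sets are separated if each point of one is separated from each point of the other. A \emph{stretch} is a map $T(x)=(t_1x_1,\ldots,t_dx_d)+b$ with all $t_i>0$, and we write $|T|=t_1\cdots t_d$. A \emph{box} is the image of $I$ under a stretch.
\end{defi}

\begin{defi}
For a bounded Borel set $E\subset\R^d$, let $v_m(E)$ be the volume of the set of $m$-tuples in $E^m$ that form an antichain, with $v_0(E)=1$. For a bounded Borel function $w\geq0$ of bounded support, let
\[ Z(w)\;=\;\sum_{m\geq0}\frac1{m!}\int w(x^1)\cdots w(x^m)\,dx^1\cdots dx^m , \]
where the integral is over the $m$-tuples that form an antichain. Write $\chi_E$ for the indicator of $E$, and define
\[ p(E)\;=\;\limsup_{z\to\infty}z^{-q}\log Z(z\chi_E). \]
\end{defi}

\begin{lem}\label{lem-Z}
(a) $Z(w)$ is increasing in $w$, and $Z(w+w')\leq Z(w)Z(w')$. Equality holds if $\{w>0\}$ and $\{w'>0\}$ are separated.

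\smallskip\noindent
(b) For every stretch $T$, we have $v_m(TE)=|T|^mv_m(E)$.

\smallskip\noindent
(c) For every box $E$ and every $z>0$, we have $\log Z(z\chi_E)\leq C(z\vol E)^q$.

\smallskip\noindent
Consequently $p$ is monotone and finitely subadditive, $p(TE)=|T|^qp(E)$, and $p(E)\leq C(\vol E)^q$ for every box $E$.
\end{lem}

\begin{proof}
For (a), expand the product of the factors $w(x^i)+w'(x^i)$. Then drop the constraints between points of weight $w$ and points of weight $w'$. These constraints are automatic in the separated case. Part (b) holds because stretches preserve $\prec$.

By (b), it suffices to prove (c) for $E=I$. If $z\leq1$, then $\log Z(z\chi_I)\leq z\leq z^q$. If $z>1$, put $n=\lceil z^{1/d}\rceil$ and divide $[0,1)^d$ into $n^d$ equal half-open cells, indexed by $\{1,\ldots,n\}^d$. Given an antichain, let $D$ be the set of indices that are coordinatewise at most the index of some occupied cell. If the cell $k$ is occupied, then $k+(1,\ldots,1)\notin D$. Thus each occupied index is the last element of $D$ on its diagonal line, and there are at most $dn^{d-1}$ such lines.

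Each of the $n^{d-2}$ slices of $D$ parallel to the first two axes is described by a lattice path with $2n$ steps. So there are at most $4^{n^{d-1}}$ possible sets $D$. Therefore
\[ Z(z\chi_I)\;\leq\;4^{n^{d-1}}\exp\left(z\,n^{-d}\,dn^{d-1}\right)\;\leq\;e^{(d+2)n^{d-1}}, \]
and (c) follows because $n\leq2z^{1/d}$.
\end{proof}

\subsection{Monotone Surfaces}

Let $\one=(1,\ldots,1)$ and $H=\{u\in\R^d:u_1+\cdots+u_d=0\}$. Each point of $\R^d$ can be written uniquely as $u+h\one$ with $u\in H$; we say that it lies over $u$ at height $h$. By compactness, there is a constant $c_1>0$ such that
\begin{equation}\label{eq-cone}
\max_iu_i\;\geq\;c_1|u|\hspace{6mm}\hbox{for all }u\in H .
\end{equation}
Hence $u+h\one$ and $u'+h'\one$ are separated whenever $|h-h'|<c_1|u-u'|$.

\begin{defi}
A \emph{down-set} is a set $\Omega\subset\R^d$ such that $y\in\Omega$ whenever $x\in\Omega$ and $y\leq x$ coordinatewise. A \emph{surface} is the boundary of a closed down-set other than $\emptyset$ and $\R^d$.
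\end{defi}

We have $v+h'\one\leq u+h\one$ if and only if $h'\leq h-\max_i(v_i-u_i)$. It follows that the surfaces are exactly the graphs $\Sigma=\{u+f(u)\one:u\in H\}$ of the functions $f$ that satisfy
\begin{equation}\label{eq-lip}
f(u)-f(v)\;\leq\;\max_i\,(v_i-u_i)\hspace{6mm}\hbox{for all }u,v\in H.
\end{equation}
Such functions are $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, the surfaces that meet $I$ form a compact set under locally uniform convergence of $f$. Every nonempty finite antichain lies on a surface, namely the boundary of the down-set that it generates.

\begin{defi}
At almost every point, a surface $\Sigma$ has a unit normal $(n_1,\ldots,n_d)$ with nonnegative coordinates. Let $a_\Sigma$ be the measure on $\Sigma$ with density $(n_1\cdots n_d)^{1/d}$ with respect to $(d-1)$-dimensional area. Let
\[ A(\Sigma)=a_\Sigma(I)\hspace{8mm}\hbox{and}\hspace{8mm}A^*=\sup_\Sigma A(\Sigma). \]
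\end{defi}

\begin{rem}\label{rem-area}
The measures $a_\Sigma$ have the following properties.

\smallskip\noindent
(a) The vector $d^{-1}\one-\nabla f(u)$ is normal to $\Sigma$, where $\nabla f(u)\in H$. Its coordinates are nonnegative and sum to $1$. The projection of $a_\Sigma$ to $H$ has the density
\[ J(u)\;=\;\sqrt d\;\prod_{i=1}^d\left(d^{-1}-(\nabla f(u))_i\right)^{1/d}\;\leq\;1 . \]
Thus $A^*<\infty$. A translate of $H$ shows that $A^*>0$.

\smallskip\noindent
(b) On the intersection of $\Sigma$ with a hyperplane $\{x_i=t\}$, the normal is almost everywhere the $i$th unit vector. Hence $a_\Sigma(\partial I)=0$.

\smallskip\noindent
(c) A stretch $T$ multiplies the $i$th coordinate of the vector area element by $|T|/t_i$. Hence $a_{T\Sigma}(TE)=|T|^qa_\Sigma(E)$, which is the same scaling as for $p$.
\end{rem}

To exploit concavity, we also describe a surface over a face of the cube. If $\Sigma=\partial\Omega$, define its \emph{profile} by
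\[ g(y)\;=\;\max\left(\{0\}\cup\{t\in[0,1]:(y,t)\in\Omega\}\right),\hspace{6mm}y\in[0,1]^{d-1}. \]
It takes values in $[0,1]$, is upper semicontinuous, and is nonincreasing in each variable. Conversely, if a function has these three properties, then its graph generates a closed down-set, and the function is the profile of the boundary of that set. In particular, the average of two profiles is a profile. By monotonicity, the partial derivatives of $g$ exist and are nonpositive almost everywhere. Put
\[ \rho_g\;=\;|\partial_1g\cdots\partial_{d-1}g|^{1/d}. \]

\begin{lem}\label{lem-profile}
If $\Sigma$ has profile $g$, then for every bounded Borel function $\psi$,
\[ \int_I\psi\,da_\Sigma\;=\;\int_{[0,1]^{d-1}}\psi(y,g(y))\,\rho_g(y)\,dy . \]
\end{lem}

\begin{proof}
Let $\pi$ be the projection that deletes the last coordinate. Its Jacobian on $\Sigma$ is $n_d$. Let $\Sigma_+$ be the set of points of $\Sigma\cap(0,1)^d$ at which $f$ is differentiable and $n_d>0$. This set carries the restriction of $a_\Sigma$ to $I$. By the area formula, the rest of $\Sigma\cap(0,1)^d$ has a null image under $\pi$.

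At a point $(y,t)\in\Sigma_+$ the tangent plane is not vertical. So $(y,t)$ is the only point of $\Sigma$ in $\pi^{-1}(y)$, we have $g(y)=t$, and $\partial_ig(y)=-n_i/n_d$. Hence $n_d\,\rho_g(y)=(n_1\cdots n_d)^{1/d}$. The area formula now gives the identity with the right-hand integral restricted to $\pi(\Sigma_+)$.

Almost every $y$ with $0<g(y)<1$ belongs to $\pi(\Sigma_+)$, since $(y,g(y))\in\Sigma$ for such $y$. Finally, $\rho_g=0$ almost everywhere on the set where $g$ equals $0$ or $1$.
\end{proof}

\subsection{The Optimal Measure}

We say that a surface is \emph{$\eta$-optimal} if $A(\Sigma)\geq A^*-\eta$. The next result defines the measure $\mu^*$.

\begin{prop}\label{prop-stable}
There is a probability measure $\mu^*$ on $I$, supported on a surface, such that for every $\eta\in[0,A^*]$ and every $\eta$-optimal surface $\Sigma$,
\[ \big\|\,a_\Sigma|_I-A^*\mu^*\big\|\;\leq\;C\eta^{1/4}. \]
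\end{prop}

\begin{proof}
Let $\Sigma_0$ and $\Sigma_1$ be $\eta$-optimal, with profiles $g_0$ and $g_1$. Let $\Sigma_2$ have profile $g_2=(g_0+g_1)/2$, and write $\rho_i$ for $\rho_{g_i}$. The quantity $\rho_g^{1/q}$ is the geometric mean of $-\partial_1g,\ldots,-\partial_{d-1}g$, so it is concave in $g$. Therefore, almost everywhere,
\begin{equation}\label{eq-concave}
\rho_2\;\geq\;\left(\frac{\rho_0^{1/q}+\rho_1^{1/q}}2\right)^q\;\geq\;\frac{\rho_0+\rho_1}2+c\,\frac{(\rho_0-\rho_1)^2}{\rho_0+\rho_1},
\end{equation}
where $0/0$ is read as $0$. The second inequality follows by homogeneity from
\[ \left(\frac{(1+t)^{1/q}+(1-t)^{1/q}}2\right)^q\;\geq\;1+ct^2\hspace{6mm}(|t|\leq1). \]
This holds because $q<1$, so that the left side exceeds $1$ for $t\neq0$ and has positive second derivative at $t=0$.

Integrating Equation (\ref{eq-concave}) shows that $\Sigma_2$ is $\eta$-optimal. Since $A(\Sigma_2)\leq A^*$, it also shows that the last term has integral at most $\eta$. By the Cauchy--Schwarz inequality,
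\begin{equation}\label{eq-tv}
\int|\rho_0-\rho_1|\;\leq\;C\sqrt\eta .
\end{equation}
In other words, once the last coordinate is deleted, the measures $a_\Sigma|_I$ of any two $\eta$-optimal surfaces differ by at most $C\sqrt\eta$ in total variation.

By symmetry, the same is true if we delete the first coordinate instead. Applying this to the function $x_d^2$, we see that the three numbers $\int g_i^2\rho_i$ differ by at most $C\sqrt\eta$. Equation (\ref{eq-tv}) holds for each pair among our three surfaces, so the three numbers $\int g_i^2\rho_0$ also differ by at most $C\sqrt\eta$. Hence
\[ \int(g_0-g_1)^2\rho_0\;=\;\int\left(2g_0^2+2g_1^2-4g_2^2\right)\rho_0\;\leq\;C\sqrt\eta . \]
Lemma \ref{lem-profile} now gives
\[ \big\|a_{\Sigma_0}|_I-a_{\Sigma_1}|_I\big\|\;\leq\;\int|g_0-g_1|\,\rho_0+\int|\rho_0-\rho_1|\;\leq\;C\eta^{1/4}. \]

Thus the measures of any maximizing sequence of surfaces converge, and the limit does not depend on the sequence. The limit has mass $A^*$, and we call it $A^*\mu^*$. The stated bound follows by letting $\Sigma_1$ run through a maximizing sequence. Some subsequence of these surfaces converges locally uniformly to a surface, and that surface supports $\mu^*$.
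\end{proof}

For a continuous function $\varphi$ on $I$, define
\[ \Lambda(\varphi)\;=\;\sup_\Sigma\int_Ie^{q\varphi}\,da_\Sigma . \]

\begin{cor}\label{cor-tilt}
For all $\varphi\in\mathcal{L}$ and $0<t\leq1$,
\[ \Lambda(t\varphi)\;\leq\;A^*\left(1+qt\int\varphi\,d\mu^*+Ct^{4/3}\right). \]
\end{cor}

\begin{proof}
Given $\Sigma$, put $\eta=A^*-A(\Sigma)$. Since $e^{qt\varphi}\leq1+qt\varphi+t^2$, Proposition \ref{prop-stable} gives
\[ \int_Ie^{qt\varphi}\,da_\Sigma\;\leq\;A^*-\eta+qtA^*\int\varphi\,d\mu^*+Ct\eta^{1/4}+A^*t^2 . \]
The maximum of $Ct\eta^{1/4}-\eta$ over $\eta\geq0$ is $O(t^{4/3})$.
\end{proof}

\section{Proof of the Counting Formula}

Fix a closed $(d-1)$-dimensional cube $Q\subset H$, centered at $0$, with $a_H(Q)=1$. For $0<\epsilon<1$, let
\[ B_\epsilon=\{u+h\one:u\in Q,\ |h|\leq\epsilon\},\hspace{8mm}\hbox{and let}\hspace{8mm}\gamma=\inf_\epsilon p(B_\epsilon). \]
Lemma \ref{lem-Z} shows that $\gamma<\infty$ and that
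\begin{equation}\label{eq-slab}
p(B_\epsilon)\;=\;\limsup_{L\to\infty}L^{1-d}\log Z(\chi_{LB_\epsilon}).
\end{equation}
For large $L$, Equation (\ref{eq-cone}) lets us place $cL^{d-1}$ pairwise separated unit balls in $LB_\epsilon$, with centers in $H$ and with $c$ independent of $\epsilon$. Each ball $E$ has $Z(\chi_E)\geq1+\vol E$. Therefore $\gamma>0$, by Lemma \ref{lem-Z}(a).

\subsection{The Upper Bound for One Antichain}

We first treat flat pieces. Write $E^{[\delta]}$ for the open $\delta$-neighborhood of $E$ in $\R^d$.

\begin{lem}\label{lem-flat}
Let $\Pi$ be a hyperplane whose normal $n$ has nonnegative coordinates, and let $E\subset\Pi$ be compact and convex. Then $\lim_{\delta\downarrow0}p(E^{[\delta]})\leq\gamma\,a_\Pi(E)$.
\end{lem}

\begin{proof}
Suppose first that every $n_i$ is positive. After applying a stretch, we may assume that $\Pi=H$. Tile $H$ by a grid of translates of $rQ$, and keep those within distance $r$ of $E$. Their number is $(a_H(E)+o(1))r^{1-d}$ as $r\to0$. For fixed $r$ and $\epsilon$, the corresponding translates of $rB_\epsilon$ cover $E^{[\delta]}$ when $\delta$ is small. Since $p(rB_\epsilon)=r^{d-1}p(B_\epsilon)$, the result follows on letting $r\to0$ and $\epsilon\to0$.

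Now suppose that $n_i=0$ for some $i$. Then $\Pi$ is the product of the $i$th coordinate axis and an affine space of dimension $d-2$. So $E^{[\delta]}$ can be covered by $O(\delta^{2-d})$ boxes, each with $i$th side $O(1)$ and all other sides $O(\delta)$. By Lemma \ref{lem-Z},
\[ p(E^{[\delta]})\;=\;O\left(\delta^{2-d+(d-1)q}\right)\;=\;O(\delta^{1/d}). \qedhere \]
\end{proof}

\begin{prop}\label{prop-upper}
For every continuous function $\varphi$ on $I$,
\[ \limsup_{z\to\infty}z^{-q}\log Z(ze^\varphi\chi_I)\;\leq\;\gamma\,\Lambda(\varphi). \]
\end{prop}

\begin{proof}
Extend $\varphi$ to a bounded continuous function on $\R^d$. In this proof, $C$ may depend on $\varphi$, and $|G|$ denotes the $(d-1)$-dimensional measure of a set $G\subset H$. For a bounded Borel set $O$, let
\[ p_\varphi(O)\;=\;\limsup_{z\to\infty}z^{-q}\log Z(ze^\varphi\chi_O). \]
Then $p_\varphi$ is monotone and finitely subadditive, and $p_\varphi(O)\leq p(O)\sup_Oe^{q\varphi}$.

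Fix $\eta\in(0,1)$ and a surface $\Sigma$ that meets $I$, given as the graph of $f$. Let
\[ G=\{u\in H:u+f(u)\one\in I\}\hspace{6mm}\hbox{and}\hspace{6mm}\Psi(u)=e^{q\varphi(u+f(u)\one)}J(u). \]
Then $G$ is compact and $\int_G\Psi\leq\Lambda(\varphi)$. Choose an open subset $U$ of $H$ that contains $G$ and has $|U\setminus G|<\eta$.

Almost every $u\in G$ is both a point of differentiability of $f$ and a Lebesgue point of $\Psi$. For such $u$, let $\Delta_r$ be the closed ball in $H$ with center $u$ and radius $r$. Let $E_r$ be the part of the tangent plane at $u+f(u)\one$ that lies over $\Delta_r$. Given $\eta'>0$, Lemma \ref{lem-flat} and scaling provide $\delta>0$ such that
\[ p\left(E_r^{[\delta r]}\right)\;\leq\;(\gamma J(u)+\eta')\,|\Delta_r|\hspace{6mm}\hbox{for all }r>0 . \]
For small $r$, the open set $E_r^{[\delta r]}$ contains the part of $\Sigma$ over $\Delta_r$. Taking $\eta'$ small enough, we conclude that every sufficiently small ball $\Delta$ centered at $u$ has the following property: it lies in $U$, and the part of $\Sigma$ over it has an open neighborhood $O_\Delta$ with
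\[ p_\varphi(O_\Delta)\;\leq\;\int_\Delta(\gamma\Psi+\eta). \]

By the Vitali covering theorem, we can choose finitely many disjoint balls with this property whose interiors cover all of $G$ except a compact set $G'$ with $|G'|<\eta$. Cover $G'$ by finitely many cubes from a fine grid in $H$, with total measure less than $2\eta$. Since $f$ is $1$-Lipschitz, the part of $\Sigma$ over a grid cube of side $r$ lies in the interior of a box with sides $Cr$. That box has $p_\varphi\leq Cr^{d-1}$. Taking the union of all these open sets, we obtain an open set $O_\Sigma\supset\Sigma\cap I$ with
\[ p_\varphi(O_\Sigma)\;\leq\;\gamma\Lambda(\varphi)+C\eta . \]

The compact set $I\setminus O_\Sigma$ is disjoint from $\Sigma$, so it is also disjoint from all surfaces sufficiently close to $\Sigma$. The set of surfaces meeting $I$ is compact. Hence there are finitely many surfaces $\Sigma_1,\ldots,\Sigma_M$ such that every finite antichain in $I$ is contained in one of the sets $O_{\Sigma_k}$. Thus
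\[ Z(ze^\varphi\chi_I)\;\leq\;\sum_{k=1}^MZ\big(ze^\varphi\chi_{O_{\Sigma_k}}\big). \]
Since $M$ does not depend on $z$, we get $p_\varphi(I)\leq\gamma\Lambda(\varphi)+C\eta$. Now let $\eta\to0$.
\end{proof}

\subsection{Stacks of Thin Antichains}

For the lower bound, we first replace a nearly optimal surface by finitely many flat facets. We then cover each facet by $K$ sheets of very small tiles. The next two lemmas supply the facets and the tile.

\begin{lem}\label{lem-facets}
Let $A'<A^*$. Then there are closed $(d-1)$-dimensional solid ellipsoids $E_1,\ldots,E_r\subset H$ and stretches $T_1,\ldots,T_r$ with $|T_k|=1$, such that the sets $T_kE_k$ lie in $(0,1)^d$ and are pairwise separated, and $\sum_ka_H(E_k)>A'$.
\end{lem}

\begin{proof}
Choose a surface, the graph of $f_0$, whose measure in $(0,1)^d$ exceeds $A'$. For $0<\theta<1$, the function $f=(1-\theta)f_0$ satisfies Equation (\ref{eq-lip}), so its graph $\Sigma$ is a surface. By Remark \ref{rem-area}(a), all normals of $\Sigma$ have strictly positive coordinates. By the same remark and Fatou's lemma, we can fix $\theta$ so small that $\int_GJ>A'$, where $J$ is the density for $f$ and $G$ is the open set $\{u:u+f(u)\one\in(0,1)^d\}$.

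If $x,x'\in\Sigma$ lie over $u,u'$, then Equations (\ref{eq-cone}) and (\ref{eq-lip}) give
\begin{equation}\label{eq-margin}
\max_i(x_i'-x_i)\;=\;\max_i(u_i'-u_i)+f(u')-f(u)\;\geq\;\theta c_1|u-u'| .
\end{equation}
The same bound holds with $x$ and $x'$ interchanged.

Fix $\alpha\in(0,1)$ with $(1-\alpha)^{d+1}\int_GJ>A'$. For almost every $u\in G$, each ball $\Delta\subset G$ with center $u$ and sufficiently small radius $s$ has the following properties. Over $\Delta$, the tangent plane at $u+f(u)\one$ lies in $(0,1)^d$, and its height differs from $f$ by less than $\theta c_1\alpha s$. Moreover, $J(u)|\Delta|\geq(1-\alpha)\int_\Delta J$. By the Vitali covering theorem, finitely many disjoint balls of this kind carry at least a fraction $1-\alpha$ of $\int_GJ$.

Shrink each ball about its center by the factor $1-\alpha$, and take the part of its tangent plane over the shrunken ball. The resulting facets have total measure at least $(1-\alpha)^{d+1}\int_GJ>A'$. Two shrunken balls with original radii $s$ and $s'$ are at distance at least $\alpha(s+s')$. So Equation (\ref{eq-margin}) and the bound on the heights show that the facets are pairwise separated. Each facet has a strictly positive normal, and is therefore the image of an ellipsoid in $H$ under a stretch of determinant $1$.
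\end{proof}

\begin{lem}\label{lem-tile}
Let $0<\gamma'<\gamma$ and $0<\epsilon<1$. Then there are $L>0$ and an integer $m\geq1$ such that $v_m(LB_\epsilon)/m!\geq\exp(\gamma'L^{d-1})$.
\end{lem}

\begin{proof}
Write $b_m=v_m(LB_\epsilon)/m!$. By Lemma \ref{lem-Z}(a,c), we have $\sum_m2^mb_m\leq\exp(CL^{d-1})$. Hence the terms $b_m$ with $m>2CL^{d-1}$ have sum at most $1$. Fix $\gamma''\in(\gamma',\gamma)$. By Equation (\ref{eq-slab}), there are arbitrarily large $L$ with $\sum_mb_m\geq\exp(\gamma''L^{d-1})$. For such $L$, some $m\geq1$ has
\[ b_m\;\geq\;\frac{\exp(\gamma''L^{d-1})-2}{2CL^{d-1}}, \]
which exceeds $\exp(\gamma'L^{d-1})$ when $L$ is large.
\end{proof}

\begin{prop}\label{prop-lower}
If $K=o(N^{1/d})$, then
\[ \frac{V_N^K}{N!}\;\geq\;\left(\frac{e\,q\gamma A^*K}{N}\right)^{N/q}e^{-o(N)} . \]
\end{prop}

\begin{proof}
Fix $0<A'<A^*$ and $0<\gamma'<\gamma$, and take $E_k$ and $T_k$ from Lemma \ref{lem-facets}. Let $\ell$ be the side length of $Q$, and put $b=3/(c_1\ell)$. Choose $\epsilon\in(0,1)$ so small that
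\begin{equation}\label{eq-room}
(1+b\epsilon)^{1-d}\sum_ka_H(E_k)\;>\;A' .
\end{equation}
Take $L$ and $m$ from Lemma \ref{lem-tile}. None of these choices depends on $N$. Now define $R=R_N$ by $R^{d-1}=A'mK/N$. Our hypothesis on $K$ gives
\begin{equation}\label{eq-thin}
R\;\leq\;KR\;=\;\left(A'mK^d/N\right)^{1/(d-1)}\;\longrightarrow\;0 .
\end{equation}

Divide $H$ into a grid of translates of $(1+b\epsilon)RQ$. For each $k$ and each grid cube contained in $E_k$, place a translate of $RB_\epsilon$ with the same center as the cube. The bases of two such translates for the same $k$ are at distance at least $3\epsilon R/c_1$, while the heights of their points differ by at most $2\epsilon R$. So they are separated. For $j=1,\ldots,K$, shift these translates by $3\epsilon Rj\one$ and then apply $T_k$. We call the resulting sets, for all $k$ together, the tiles of the $j$th sheet.

The facets $T_kE_k$ are compact, so they have fixed neighborhoods that lie in $I$ and are pairwise separated. By Equation (\ref{eq-thin}), when $N$ is large, every tile lies in the neighborhood of its facet. Hence all of the tiles are disjoint subsets of $I$, and any two tiles of the same sheet are separated. If we put an antichain in each tile, then each sheet carries an antichain, and so there is no chain of $K+1$ points.

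The total number of tiles is
\[ (1+o(1))\,\frac{K\sum_ka_H(E_k)}{((1+b\epsilon)R)^{d-1}}, \]
which is at least $\lceil N/m\rceil$ for large $N$, by Equation (\ref{eq-room}). Put $s=m/L^{d-1}$. Each tile is the image of $LB_\epsilon$ under a stretch with determinant
\[ \lambda\;=\;(R/L)^d\;=\;(A'sK/N)^{1/q}. \]

Select $\lfloor N/m\rfloor$ tiles to receive $m$ points each, and one more tile to receive any points left over. The tiles are disjoint, so different assignments of the $N$ labels to tiles give disjoint sets of $N$-tuples. Also $v_{m'}(LB_\epsilon)>0$ for every $m'<m$. Lemmas \ref{lem-Z}(b) and \ref{lem-tile} therefore give
\[ \frac{V_N^K}{N!}\;\geq\;\lambda^N\exp\left(\frac{\gamma'N}s-O(1)\right)\;=\;\left(\frac{A'K}N\,s\,e^{q\gamma'/s}\right)^{N/q}e^{-O(1)} . \]
Since $e^x\geq ex$ for all $x$, we have $se^{q\gamma'/s}\geq eq\gamma'$. The proposition follows because $A'$ and $\gamma'$ can be taken arbitrarily close to $A^*$ and $\gamma$.
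\end{proof}

\subsection{Completion of the Count}

Let $W\subset I^N$ be the set of $N$-tuples $X=(x^1,\ldots,x^N)$ that contain no chain of $K+1$ points. Write $X^{(j)}$ for the $j$th layer of $X$.

\begin{lem}\label{lem-split}
For all bounded Borel functions $w_1,\ldots,w_K\geq0$ supported on $I$,
\[ \frac1{N!}\int_W\;\prod_{j=1}^K\prod_{x\in X^{(j)}}w_j(x)\,dX\;\leq\;\prod_{j=1}^KZ(w_j). \]
\end{lem}

\begin{proof}
Split the integral according to which labels belong to which layer. There are $N!/(m_1!\cdots m_K!)$ assignments with layer sizes $m_1,\ldots,m_K$. For each assignment, drop all constraints except that each layer be an antichain. The resulting terms occur in the expansion of the right-hand side.
\end{proof}

For the rest of the paper, put
\begin{equation}\label{eq-z}
\kappa=q\gamma A^*\hspace{8mm}\hbox{and}\hspace{8mm}z=\left(\frac N{\kappa K}\right)^{1/q}.
\end{equation}
Then $K\gamma A^*z^q=N/q$. Observe that $z\to\infty$ when $K=o(N^{1/d})$.

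\begin{proof}[Proof of Theorem \ref{thm-count}]
Apply Lemma \ref{lem-split} with every $w_j$ equal to $z\chi_I$, and then apply Proposition \ref{prop-upper} with $\varphi=0$. This gives
\[ z^NV_N^K/N!\;\leq\;\exp\left(Kz^q(\gamma A^*+o(1))\right)\;=\;e^{N/q+o(N)} . \]
Proposition \ref{prop-lower} is the matching lower bound. Thus
\begin{equation}\label{eq-V}
\frac{V_N^K}{N!}\;=\;z^{-N}e^{N/q+o(N)}\;=\;\left(\frac{e\kappa K}N\right)^{N/q}e^{o(N)} .
\end{equation}
By Lemma \ref{lem-ranks} and Stirling's formula, $|S_N^K|=N!^{\,d-1/q}(\kappa K)^{N/q}e^{o(N)}$. This is the stated formula, since $1/q=1+1/(d-1)$.
\end{proof}

\section{Asymptotics of the Layers}

We next prove Theorem \ref{thm-layers}, according to which the average distance between $\nu_j$ and $\mu^*$ exceeds $\epsilon$ only with exponentially small probability. We tilt each layer by its own test function and compare the result with Equation (\ref{eq-V}).

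\begin{proof}[Proof of Theorem \ref{thm-layers}]
Put $\alpha=\epsilon/4$. Let $X$ be uniform on $W$, let $\sigma$ be its $d$-permutation of ranks, and let
\[ \tilde\nu_j\;=\;\frac KN\sum_{x\in X^{(j)}}\delta_x . \]
By Lemma \ref{lem-ranks}, we have $K^{-1}\sum_j\|\nu_j-\tilde\nu_j\|\leq\alpha$ except on an event of probability at most $2de^{-2N\alpha^2/d}$. So it suffices to bound the probability that
\begin{equation}\label{eq-bad}
\frac1K\sum_{j=1}^K\|\tilde\nu_j-\mu^*\|\;>\;3\alpha .
\end{equation}

Choose a finite set $\Phi\subset\mathcal{L}$ such that each member of $\mathcal{L}$ is uniformly within $\alpha$ of a member of $\Phi$. Then
\[ \|\tilde\nu_j-\mu^*\|\;\leq\;\max_{\varphi\in\Phi}\int\varphi\,d(\tilde\nu_j-\mu^*)+\alpha\,(\tilde\nu_j(I)+1). \]
The masses $\tilde\nu_j(I)$ have average $1$. Hence, if Equation (\ref{eq-bad}) holds, then there are $\varphi_1,\ldots,\varphi_K\in\Phi$ such that
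\begin{equation}\label{eq-witness}
\sum_{j=1}^K\sum_{x\in X^{(j)}}\varphi_j(x)\;\geq\;N(\bar\varphi+\alpha),\hspace{5mm}\hbox{where }\;\bar\varphi=\frac1K\sum_{j=1}^K\int\varphi_j\,d\mu^* .
\end{equation}

Fix $\varphi_1,\ldots,\varphi_K$ and $t\in(0,1]$, and let $W'$ be the subset of $W$ on which Equation (\ref{eq-witness}) holds. With $z$ as in Equation (\ref{eq-z}), Lemma \ref{lem-split} gives
\[ \frac{\vol W'}{N!}\;\leq\;z^{-N}e^{-tN(\bar\varphi+\alpha)}\prod_{j=1}^KZ\left(ze^{t\varphi_j}\chi_I\right). \]
By Proposition \ref{prop-upper} and Corollary \ref{cor-tilt}, there is a constant $C_1\geq1$, depending only on $d$, such that
\[ \sum_{j=1}^K\log Z\left(ze^{t\varphi_j}\chi_I\right)\;\leq\;z^q\sum_{j=1}^K\left(\gamma\Lambda(t\varphi_j)+o(1)\right)\;\leq\;N\left(\frac1q+t\bar\varphi+C_1t^{4/3}+o(1)\right). \]
The error terms are uniform over the choice of $\varphi_1,\ldots,\varphi_K$, because $t$ is fixed and $\Phi$ is finite. Dividing by Equation (\ref{eq-V}), we obtain
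\[ \frac{\vol W'}{V_N^K}\;\leq\;\exp\left(N\left(-t\alpha+C_1t^{4/3}+o(1)\right)\right). \]
Take $t=(\alpha/(2C_1))^3$. Then $-t\alpha+C_1t^{4/3}=-\alpha^4/(16C_1^3)$. There are only $|\Phi|^K=e^{o(N)}$ choices of $\varphi_1,\ldots,\varphi_K$, so a union bound completes the proof.
\end{proof}

\section{Patterns of Size Comparable to $N^{1/d}$}

It remains to prove Theorem \ref{thm-sharp}, which asserts that $\mu_\sigma$ stays away from $\mu^*$ when $K\geq\delta N^{1/d}$. In this range avoidance has only an exponential cost in $N$, and crowding the points near a surface costs more.

\begin{lem}\label{lem-exp}
For every $\delta>0$ there is an integer $r$ such that, for all large $N$ and all $K\geq\delta N^{1/d}$, we have $V_N^K\geq\frac12r^{-2N}$.
\end{lem}

\begin{proof}
Fix an integer $r\geq4(e/\delta)^d$. The $r$ sets
\[ \left(\frac{k-1}r,\frac kr\right)\times\left(\frac{r-k}r,\frac{r-k+1}r\right)\times[0,1]^{d-2},\hspace{6mm}k=1,\ldots,r, \]
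are pairwise separated, and each has volume $r^{-2}$. Assign the labels $1,\ldots,N$ to these sets, with at most $2N/r$ labels for each. With probability $r^{-2N}$, independent uniform points of $I$ all fall into their assigned sets.

Condition on this event, and put $h=K+1$. Every chain lies in a single set. If a set has $n\leq2N/r$ points, then its expected number of chains with $h$ points is
\[ \binom nh\,h!^{\,1-d}\;\leq\;\left(\frac{e^dn}{h^d}\right)^h\;\leq\;2^{-h}. \]
Hence $V_N^K\geq r^{-2N}(1-r2^{-h})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Take $r$ from Lemma \ref{lem-exp}. By Proposition \ref{prop-stable}, the measure $\mu^*$ is supported on a surface $\Sigma^*$, which is a closed set of volume zero. Choose $\alpha\in(0,1)$ so small that the volume $\omega$ of
\[ O=\{x\in I:\operatorname{dist}(x,\Sigma^*)<\alpha\} \]
satisfies $2r^2\sqrt\omega\leq\frac12$.

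The set of $N$-tuples in $I^N$ with at least $N/2$ points in $O$ has volume at most $2^N\omega^{N/2}$. So, if $X$ is uniform on $W$ and $N$ is large, then Lemma \ref{lem-exp} shows that at least half of its points lie in $O$ with probability at most $2^{1-N}$.

Let $\varphi(x)=\min\{\operatorname{dist}(x,\Sigma^*),\alpha\}$. Then $\varphi\in\mathcal{L}$ and $\int\varphi\,d\mu^*=0$. Outside the exceptional event above, the average of $\varphi$ over the points of $X$ is at least $\alpha/2$. By Lemma \ref{lem-ranks}, it follows that
\[ \|\mu_\sigma-\mu^*\|\;\geq\;\int\varphi\,d\mu_\sigma\;\geq\;\alpha/4 \]
with probability tending to $1$, uniformly over $K\geq\delta N^{1/d}$. The theorem holds with $\epsilon=\alpha/5$.
\end{proof}

\end{document}
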